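\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand\E{\mathbb{E}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\Avg{\operatorname*{Avg}}
\newcommand\rX{\mathrm{X}}
\newcommand\rY{\mathrm{Y}}
\newcommand\rZ{\mathrm{Z}}
\newcommand\cM{\mathcal{M}}
\newcommand\cR{\mathcal{R}}

\begin{document}

\title[The structure theorem for Conze--Lesigne systems]{A short proof of the structure theorem for Conze--Lesigne systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\Gamma$ be a countable abelian group. A theorem of Jamneshan, Shalom, and Tao identifies the ergodic $\Gamma$-systems of order two with the ergodic inverse limits of translational systems $G/\Lambda$, where $G$ is a locally compact Polish group of nilpotency class at most two and $\Lambda$ is a suitable lattice. We give a short proof of this theorem, including all of its supplementary conclusions, starting from the $U^3$ seminorm. The main observation is that every eigenfunction of a typical ergodic component of $\rX \times \rX$ is a tensor product. The proof makes no use of isometric extensions, Mackey groups, cocycles of type $2$, or topological models for the Host--Kra group.
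\end{abstract}

\maketitle

\section{Introduction}

Furstenberg's proof \cite{furstenberg} of Szemer\'edi's theorem raised the problem of describing the limiting behavior of the averages
\[
\frac1N \sum_{n=1}^N (f_1 \circ T^n)(f_2 \circ T^{2n}) \cdots (f_k \circ T^{kn})
\]
in an ergodic system. For $k=2$ the eigenfunctions of $T$ give the answer. Conze and Lesigne \cite{cl1,cl2} discovered that for $k=3$ one must also consider skew products over a group rotation whose cocycle satisfies a certain functional equation, and that this equation reflects the action of a nilpotent group of class two. Their work was developed by Rudolph \cite{rudolph} and by Furstenberg and Weiss \cite{fw}. For general $k$, Host and Kra \cite{hk} and Ziegler \cite{ziegler} showed that the relevant factors are inverse limits of nilsystems.

When $\Z$ is replaced by an arbitrary countable abelian group, nilsystems no longer suffice. Jamneshan, Shalom, and Tao \cite{jst} proved that the second of these factors can still be described by homogeneous spaces, provided that one allows locally compact groups in place of Lie groups. Their theorem has been applied to the inverse theory of the Gowers $U^3$ norm \cite{jt} and to infinite sumsets in abelian groups \cite{aj}. The purpose of this paper is to give a much shorter route to it.

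\subsection{Conventions on systems}

Throughout, $\Gamma = (\Gamma,+)$ is an at most countable abelian group. As in \cite{jst}, a \emph{$\Gamma$-system} is a probability algebra, not necessarily separable, with a measure-preserving action $T$ of $\Gamma$. Factors are identified with invariant $\sigma$-subalgebras, and isomorphisms are taken modulo null sets. A system is the \emph{inverse limit} of a family of factors if the family is directed by inclusion and generates the system. A separable system will always be realized as an action on a standard Borel probability space $(X,\mu)$; see \cite[Theorem 2.15]{glasner}.

\begin{definition}[Translational and rotational systems]
Let $G$ be a locally compact Polish group, let $\Lambda$ be a \emph{lattice} (a discrete cocompact subgroup) in $G$, and let $\phi \colon \Gamma \to G$ be a homomorphism. The associated \emph{translational system} is $G/\Lambda$, with its $G$-invariant probability measure and the action $T^\gamma x = \phi(\gamma) x$. A \emph{rotational system} is a compact metrizable abelian group $Z$, with Haar measure $dz$ and the action $z \mapsto z + \alpha_\gamma$ given by a homomorphism $\alpha \colon \Gamma \to Z$.
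\end{definition}

\subsection{Host--Kra--Ziegler factors and earlier work}

An ergodic $\Gamma$-system $\rX$ has an increasing sequence of Host--Kra--Ziegler factors $\rZ^k(\rX)$. The first of these is the Kronecker factor. One says that $\rX$ is a \emph{Conze--Lesigne system}, or is of \emph{order two}, if $\rZ^2(\rX) = \rX$. Equivalently, the Host--Kra--Gowers seminorm $\|\cdot\|_{U^3}$ is a norm on $L^\infty(\rX)$; see Section \ref{notation-sec}.

For $\Gamma = \Z$, the classification of these systems is presented in \cite[\S 8]{hk} and \cite{hk-book}. There are other proofs of the Host--Kra theorem, through nilspace theory \cite{cs,gl} and through the inverse theorem for the Gowers norms \cite{vj}. These treat all orders, but they rest on substantial theories and yield nilsystems only for finitely generated groups. For general $\Gamma$, Shalom \cite{shalom} represented Conze--Lesigne systems as double coset spaces. Systems whose cocycles satisfy the Conze--Lesigne equation one character at a time were studied by Ackelsberg, Bergelson, and Best \cite{abb}; see also \cite{ackelsberg}. In higher order, a comparable structure theorem for general $\Gamma$ remains open; see \cite{ajs} for a recent discussion.

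\subsection{Main result}

We prove the following statement, which is \cite[Theorem 1.8]{jst}.

\begin{theorem}[Structure of Conze--Lesigne systems]\label{main}
For an ergodic $\Gamma$-system $\rX$, not necessarily separable, the following are equivalent:
\begin{itemize}
\item[(i)] $\rX$ is a Conze--Lesigne system.
\item[(ii)] $\rX$ is an inverse limit of translational systems $G_n/\Lambda_n$, where $\Lambda_n$ is a lattice in a locally compact Polish group $G_n$, and $G_n$ has a closed central subgroup $G_{n,2} \supset [G_n,G_n]$ in which $\Lambda_n \cap G_{n,2}$ is a lattice. (In particular, $G_n$ is nilpotent of class at most two.)
\end{itemize}
Moreover, the systems in {\rm (ii)} can be chosen so that $G_{n,2}$ is a compact abelian Lie group, $\Lambda_n \cap G_{n,2}$ is trivial, and $\Lambda_n$ is abelian.
\end{theorem}

Following \cite{jst}, we call a translational system \emph{good} if it is as in (ii) and has the three additional properties.

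\subsection{Overview of proof}

The proof in \cite{jst} begins with the theorem of Host and Kra that a system of order two is an abelian extension of its Kronecker factor by a cocycle of type $2$. That theorem depends on the theory of isometric extensions and Mackey groups. The Conze--Lesigne equation is then obtained by lifting to a torsion-free acting group and using the Moore--Schmidt theorem, a measurable selection lemma, and a linearization argument. Finally, the homogeneous space is identified in a topological model, and the directedness of the family of good factors is deduced from a classification of their joinings.

We bypass these steps by working with individual functions. Call a unimodular function $b$ on $\rX$ a \emph{Conze--Lesigne function} if $(T^\gamma b)\bar b$ is a cocycle on the Kronecker factor that obeys the Conze--Lesigne equation (Definitions \ref{cocycle-def} and \ref{cl-def}). The implication from (i) to (ii) follows quickly from two results, neither of which assumes that $\rX$ has order two.

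\begin{theorem}[Inverse theorem for the $U^3$ seminorm]\label{inverse}
Let $\rX$ be an ergodic separable $\Gamma$-system. If $f \in L^\infty(\rX)$ is orthogonal to every Conze--Lesigne function, then $\|f\|_{U^3} = 0$.
\end{theorem}

\begin{theorem}[Finitely many Conze--Lesigne functions]\label{finite}
Let $\rX$ be an ergodic separable $\Gamma$-system, and let $B$ be a finite set of Conze--Lesigne functions on $\rX$. Then the factor generated by $B$ and the Kronecker factor is isomorphic to a good system.
\end{theorem}

Theorem \ref{inverse} is proved in Section \ref{cl-sec}. The $U^3$ seminorm of $f$ detects the correlation of $f \otimes \bar f$ with eigenfunctions $\Phi(x,y)$ of the ergodic components of $\rX \times \rX$. If $x$ and $x'$ lie over the same point of the Kronecker factor, then $\Phi(x,y)\overline{\Phi(x',y)}$ is invariant, and for almost every component this forces it to be independent of $y$. Hence $\Phi(x,y) = a(x)\overline{b(y)}$. There are essentially only countably many possibilities for $a$ and $b$, and a zero--one law then yields the Conze--Lesigne equation.

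Theorem \ref{finite} is proved in Section \ref{conclusion-sec}. The same zero--one law handles torsion, and the homogeneous space is identified by one application of Fubini's theorem. Directedness amounts to taking the union of two finite sets. The implication from (ii) to (i) is a direct computation of the seminorm.

Several of the ingredients have precedents. The link between eigenfunctions of product systems and the Conze--Lesigne factor is the subject of Rudolph's paper \cite{rudolph}. Our relative eigenfunctions are ergodic analogues of Szegedy's higher order characters, which generate rank one modules on ultraproduct groups \cite{szegedy}. Pigeonholing over a countable set of eigenvalues or cohomology classes is a familiar device \cite{fw,hk,ziegler,jst}. The Host--Kra group and the first two steps in the proof of Proposition \ref{construct} are standard, and there we follow \cite[\S 8]{hk} and \cite[\S 4.2]{jst}. Evaluating a near-action at a typical point is in the spirit of Mackey's point realization theorem \cite{mackey}. What appears to be new is the factorization argument of Proposition \ref{factorize}, together with the way in which it allows the rest of the proof to be shortened.

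\section{Notation and standard facts}\label{notation-sec}

Characters take values in the unit circle $S^1 \subset \C$. We write $T^\gamma f \coloneqq f \circ T^\gamma$ and $\Delta_\gamma f \coloneqq (T^\gamma f)\bar f$. The symbol $\Avg_\gamma$ denotes the limit of averages along a fixed F{\o}lner sequence in $\Gamma$. On an ergodic system, the Host--Kra--Gowers seminorms of a bounded function are given by
\begin{equation}\label{seminorms}
\|f\|_{U^2}^4 = \Avg_\gamma \Big| \int \Delta_\gamma f \, d\mu \Big|^2, \qquad \|f\|_{U^3}^8 = \Avg_\gamma \|\Delta_\gamma f\|_{U^2}^4 .
\end{equation}
They are unchanged if computed in a factor on which $f$ is measurable. Apart from \eqref{seminorms}, we need only two properties from Host--Kra theory. Both follow from the construction of the factors and involve no structure theory; see \cite[\S\S 3--4]{hk}, and \cite[Appendix A]{btz} for general $\Gamma$.\footnote{These sources treat separable systems, and the general case follows. Indeed, a set lies in $\rZ^2(\rX)$ when its indicator at one vertex of the three-dimensional cube agrees, for the Host--Kra cube measure, with a function of the other seven vertices. The cube measure of $\rX$ restricts to that of any factor, which gives (Z2). The function in question involves only countably many sets, so $\rZ^2(\rX)$ is the union of the $\rZ^2(\rY)$ over the separable factors $\rY$. This gives (Z1).}
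\begin{itemize}
\item[(Z1)] A bounded function $f$ has $\|f\|_{U^3} = 0$ if and only if it is orthogonal to $L^2(\rZ^2(\rX))$.
\item[(Z2)] If $\rY$ is a factor of $\rX$, then $\rZ^2(\rY)$ is contained in $\rZ^2(\rX)$.
\end{itemize}
By (Z1), $\rX$ is a Conze--Lesigne system exactly when $\|\cdot\|_{U^3}$ is a norm, and so this property passes to factors. By (Z2), it passes to inverse limits.

Wiener's lemma states that in any $\Gamma$-system
\begin{equation}\label{wiener}
\Avg_\gamma |\langle T^\gamma f, f \rangle|^2 = \sum_{c \in \hat\Gamma} \|f_c\|_{L^2}^4,
\end{equation}
where $f_c$ is the projection of $f$ to the eigenspace with eigenvalue $c$. By the Halmos--von Neumann theorem, an ergodic separable system $\rX$ has a factor map $\pi \colon X \to Z$ to an ergodic rotational system (the \emph{Kronecker factor}) such that the eigenfunctions of $\rX$ are the scalar multiples of the functions $\chi \circ \pi$, $\chi \in \hat Z$. Thus
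\begin{equation}\label{u2}
\|f\|_{U^2}^4 = \sum_{\chi \in \hat Z} |\langle f, \chi \circ \pi \rangle|^4 .
\end{equation}

We also use the following textbook facts.
\begin{itemize}
\item[(P1)] A continuous image of a Polish space in a Polish space is measurable for the completion of any Borel probability measure. A Borel bijection between standard Borel spaces has a Borel inverse. See \cite[Theorem 21.10 and \S 15.A]{kechris}.
\item[(P2)] A continuous surjective homomorphism between Polish groups is open and has a Borel right inverse \cite[\S 1.2]{bk}.
\item[(P3)] If $H$ is a closed normal subgroup of a topological group $G$, and $H$ and $G/H$ are locally compact, then so is $G$ \cite[Theorem 5.25]{hr}.
\end{itemize}

\subsection{Cocycles and the Host--Kra group}

Let $Z$ be an ergodic rotational system. Let $K$ be a compact abelian Lie group, written multiplicatively and realized as a closed subgroup of some $(S^1)^r$. The measurable maps $Z \to K$, modulo null sets, form a Polish group $M(Z,K)$ in the $L^2$ metric. For $s \in Z$ we put
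\[
V_s F(z) \coloneqq F(z+s), \qquad \partial_s F \coloneqq V_s F / F.
\]

\begin{definition}[Cocycles]\label{cocycle-def}\
\begin{itemize}
\item[(i)] A \emph{$K$-valued cocycle} is a family $\rho = (\rho_\gamma)_{\gamma \in \Gamma}$ in $M(Z,K)$ such that $\rho_{\gamma+\gamma'} = (V_{\alpha_{\gamma'}} \rho_\gamma) \rho_{\gamma'}$. It defines a system $Z \rtimes_\rho K$, namely $Z \times K$ with Haar measure and $T^\gamma(z,k) = (z + \alpha_\gamma, \rho_\gamma(z) k)$.
\item[(ii)] A cocycle is a \emph{quasi-coboundary} if it has the form $c(\gamma)\, \partial_{\alpha_\gamma} F$, with $F \in M(Z,K)$ and constants $c(\gamma) \in K$. The quasi-coboundaries form a group that is preserved by each $V_s$.
\item[(iii)] We let $S_K(\rho)$ be the set of $s \in Z$ for which $\partial_s \rho$ is a quasi-coboundary, that is, for which
\begin{equation}\label{cl}
\partial_s \rho_\gamma = c(\gamma) \, \partial_{\alpha_\gamma} F \quad \text{for all } \gamma \in \Gamma
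\end{equation}
has a solution with $F \in M(Z,K)$ and $c(\gamma) \in K$. If $S_K(\rho) = Z$, we say that $\rho$ \emph{obeys the Conze--Lesigne equation in $K$}.
\end{itemize}
\end{definition}

The maps $(z,k) \mapsto (z+s, F(z)k)$ compose according to the rule
\begin{equation}\label{law}
(s,F)(s',F') = (s+s', (V_{s'}F) F').
\end{equation}
Since $V_s F$ is jointly continuous in $s$ and $F$, this makes $Z \times M(Z,K)$ a Polish group. We identify $K$ with the compact central subgroup of pairs $(0,k)$ with $k$ constant. For a cocycle $\rho$, the map $\phi(\gamma) \coloneqq (\alpha_\gamma, \rho_\gamma)$ is a homomorphism. The \emph{Host--Kra group} of $\rho$ is
\[
G(\rho) \coloneqq \{ g \in Z \times M(Z,K) : [g, \phi(\gamma)] \in K \text{ for all } \gamma \in \Gamma \},
\]
where $[g,g'] \coloneqq g g' g^{-1} g'^{-1}$. This is the preimage of the centralizer of $\phi(\Gamma)$ modulo $K$, so it is a closed subgroup containing $K$ and $\phi(\Gamma)$. Comparing $\phi(\gamma) g$ with $g \phi(\gamma)$, one sees that $g = (s,F)$ lies in $G(\rho)$ if and only if \eqref{cl} holds for some constants $c(\gamma) \in K$.

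\begin{lemma}[Zero--one law]\label{zero-one}
The set $S_K(\rho)$ is a subgroup of $Z$, and it is either a null set or all of $Z$.
\end{lemma}

\begin{proof}
It is the image of the Polish group $G(\rho)$ under $(s,F) \mapsto s$. So it is a subgroup, it is measurable by (P1), and it contains every $\alpha_\gamma$. By ergodicity it is null or conull. A conull subgroup meets each of its cosets, and so equals $Z$.
\end{proof}

\section{Deriving the Conze--Lesigne equation}\label{cl-sec}

In this section we prove Theorem \ref{inverse}. Fix an ergodic separable system $\rX = (X,\mu,T)$ with Kronecker factor $\pi \colon X \to Z$. Let $\mu = \int_Z \mu_z \, dz$ be the disintegration of $\mu$ over $Z$.

\begin{definition}[Conze--Lesigne functions]\label{cl-def}
A measurable function $a \colon X \to S^1$ is a \emph{relative eigenfunction} if for each $\gamma$ one has $\Delta_\gamma a = \rho^a_\gamma \circ \pi$ for some $\rho^a_\gamma \in M(Z,S^1)$. In that case $\rho^a$ is a cocycle. We call $a$ a \emph{Conze--Lesigne function} if in addition $\rho^a$ obeys the Conze--Lesigne equation in $S^1$.
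\end{definition}

Modulo null sets, the relative eigenfunctions form a multiplicative group $\cR$. The Conze--Lesigne functions form a subgroup, which contains
\[
\cM \coloneqq \{ F \circ \pi : F \in M(Z,S^1) \}.
\]

\begin{lemma}[Countability]\label{countable}
Every $a \in \cR \setminus \cM$ has mean zero, and $\cR/\cM$ is at most countable.
\end{lemma}

\begin{proof}
The function $m \coloneqq \E(a|Z)$ satisfies $T^\gamma m = (\rho^a_\gamma \circ \pi) m$. Thus $m \bar a$ is invariant, hence constant. If $a \notin \cM$, the constant must be zero, so $m = 0$. It follows that representatives of distinct cosets of $\cM$ are orthonormal in the separable space $L^2(\mu)$.
\end{proof}

Let $(Y,\nu,T)$ be a separable system, not necessarily ergodic, with a factor map $p \colon Y \to Z$. For $s \in Z$, define a measure on $Y \times X$ by
\[
\nu \times_s \mu \coloneqq \int_Y \delta_y \times \mu_{p(y)+s} \, d\nu(y).
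\]
This is a $\Gamma$-invariant probability measure with marginals $\nu$ and $\mu$. It is carried by the set where $\pi(x) = p(y)+s$, and $\int_Z (\nu \times_s \mu) \, ds = \nu \times \mu$. For $Y = X$, the next lemma is the classical ergodic decomposition of $\mu \times \mu$.

\begin{lemma}[Invariant functions]\label{invariant}
For almost every $s \in Z$, each invariant function in $L^2(\nu \times_s \mu)$ is a function of the $Y$ coordinate alone.
\end{lemma}

\begin{proof}
Let $P_s$ be the orthogonal projection to the invariant functions in $L^2(\nu \times_s \mu)$. Let $u$ and $v$ be bounded Borel functions on $Y$ and $X$. If $\E(v|Z) = 0$, then the mean ergodic theorem and dominated convergence give
\[
\int_Z \|P_s(u \otimes v)\|_{L^2(\nu \times_s \mu)}^2 \, ds = \Avg_\gamma \, \langle T^\gamma u, u \rangle \langle T^\gamma v, v \rangle .
\]
The right side vanishes by Cauchy--Schwarz and \eqref{wiener}, so $P_s(u \otimes v) = 0$ for almost every $s$. If instead $v = \tilde v \circ \pi$, then $u \otimes v = u(y) \tilde v(p(y)+s)$ is a function of $y$ alone. Hence so is $P_s(u \otimes v)$, by the mean ergodic theorem.

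Every bounded $v$ is a sum of functions of these two kinds, so $P_s(u \otimes v)$ is a function of $y$ for almost every $s$. Now let $u$ and $v$ range over the indicators of countable algebras generating the Borel sets. The products $u \otimes v$ span a dense subspace of $L^2(\nu \times_s \mu)$ for every $s$, and the claim follows.
\end{proof}

We come to the key step.

\begin{proposition}[Eigenfunctions are tensor products]\label{factorize}
For almost every $s \in Z$, each eigenfunction of $(X \times X, \mu \times_s \mu)$ is a scalar multiple of $a \otimes \bar b$ for some $a,b \in \cR$. Moreover, if $c \in \hat\Gamma$ is its eigenvalue, then
\begin{equation}\label{ab}
\rho^a_\gamma = c(\gamma) \, V_s \rho^b_\gamma \quad \text{for all } \gamma \in \Gamma.
\end{equation}
\end{proposition}

\begin{proof}
Take $s$ for which Lemma \ref{invariant} holds both for $(X,\mu)$ and for the relative square $(X \times X, \mu \times_0 \mu)$. By the first case $\mu \times_s \mu$ is ergodic, so we may assume that our eigenfunction $\Phi$ takes values in $S^1$. The function $\Phi(x,y) \overline{\Phi(x',y)}$ is invariant with respect to the measure
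\[
(\mu \times_0 \mu) \times_s \mu = \int_Z \mu_z \times \mu_z \times \mu_{z+s} \, dz
\]
on triples $(x,x',y)$, because the eigenvalues cancel. By the second case, there is a Borel function $\Theta \colon X \times X \to S^1$ such that
\begin{equation}\label{rank-one}
\Phi(x,y) = \Theta(x,x') \, \Phi(x',y)
\end{equation}
for almost every triple.

It remains to freeze $x'$ in each fiber. Choose a Borel map $\omega \colon Z \times [0,1] \to X$ such that $\omega(z,\cdot)$ pushes Lebesgue measure forward to $\mu_z$. (Embed $X$ in $[0,1]$ as a Borel set and use quantile functions.) By Fubini's theorem there is $t \in [0,1]$ such that \eqref{rank-one} holds for $\mu \times_s \mu$-almost every $(x,y)$ with
\[
x' = \omega(\pi(x),t) = \omega(\pi(y)-s,t).
\]
Using the first expression for $x'$ in $\Theta(x,x')$ and the second in $\Phi(x',y)$, we obtain $\Phi(x,y) = a(x) \overline{b(y)}$ with $a$ and $b$ unimodular.

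The eigenfunction equation now reads $\Delta_\gamma a(x) = c(\gamma) \Delta_\gamma b(y)$. For almost every $z$ it holds almost everywhere for the product measure $\mu_z \times \mu_{z+s}$, and so each side is constant on the corresponding fiber. Thus $a,b \in \cR$, and \eqref{ab} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inverse}]
For $a,b \in \cR$, put
\[
E_{a,b} \coloneqq \{ s \in Z : \rho^a / V_s \rho^b \text{ is a quasi-coboundary} \}.
\]
This set depends only on the cosets $a\cM$ and $b\cM$. By Lemma \ref{countable}, there are only countably many such sets. If $s,t \in E_{a,b}$, then $V_s \rho^b / V_t \rho^b$ is a quasi-coboundary, and applying $V_{-t}$ gives $s-t \in S_{S^1}(\rho^b)$. By Lemma \ref{zero-one}, $E_{a,b}$ is therefore null unless $b$ is a Conze--Lesigne function.

Discard these countably many null sets. Since \eqref{ab} implies $s \in E_{a,b}$, we conclude from Proposition \ref{factorize} that for almost every $s$, each eigenfunction of $\mu \times_s \mu$ is a multiple of some $a \otimes \bar b$ in which $b$ is a Conze--Lesigne function.

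For such $b$, the function $f$ is orthogonal to $(\chi \circ \pi) b$ for all $\chi \in \hat Z$, so $\E(f \bar b|Z) = 0$. Therefore
\[
\langle f \otimes \bar f, a \otimes \bar b \rangle_{\mu \times_s \mu} = \int_Z \E(f \bar a|Z)(z) \, \overline{\E(f \bar b|Z)(z+s)} \, dz = 0 .
\]
By \eqref{wiener}, for almost every $s$ we thus have
\begin{equation}\label{vanish}
\Avg_\gamma \big| \langle T^\gamma (f \otimes \bar f), f \otimes \bar f \rangle_{\mu \times_s \mu} \big|^2 = 0 .
\end{equation}
On the other hand, let $w$ be bounded and put $\tilde w \coloneqq \E(w|Z)$. By \eqref{u2} and Plancherel's theorem,
\[
\|w\|_{U^2}^4 = \int_Z \Big| \int_Z \tilde w(z) \overline{\tilde w(z+s)} \, dz \Big|^2 ds = \int_Z \Big| \int w \otimes \bar w \; d(\mu \times_s \mu) \Big|^2 ds .
\]
Take $w = \Delta_\gamma f$ and average in $\gamma$. By \eqref{seminorms} and dominated convergence, $\|f\|_{U^3}^8$ is the integral over $s$ of the left side of \eqref{vanish}. Hence it is zero.
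\end{proof}

\begin{remark}
For the skew shift $(z,y) \mapsto (z+\alpha, y+z)$ on $(\mathbb{R}/\Z)^2$ with $\alpha$ irrational, $b(z,y) = e^{2\pi i y}$ is a Conze--Lesigne function. Here $b \otimes \bar b$ is an eigenfunction of $\mu \times_s \mu$ for every $s$, with eigenvalue $e^{-2\pi i s}$.
\end{remark}

\section{Completing the proof}\label{conclusion-sec}

We now prove Theorems \ref{finite} and \ref{main}, beginning with the easier implication of the latter.

\subsection{From translational systems to order two}

Conze--Lesigne systems are closed under inverse limits, so the following proposition shows that (ii) implies (i).

\begin{proposition}[Translational systems have order two]\label{easy}
Let $G/\Lambda$ be an ergodic translational system. Suppose that $G$ has a closed central subgroup $G_2 \supset [G,G]$ in which $\Lambda \cap G_2$ is a lattice. Then $G/\Lambda$ is a Conze--Lesigne system.
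\end{proposition}

\begin{proof}
The compact abelian group $K \coloneqq G_2/(G_2 \cap \Lambda)$ acts on $G/\Lambda$ and commutes with $G$. Its orbit space is the compact abelian group $Z' \coloneqq G/G_2\Lambda$, which is an ergodic rotational factor.

Suppose that some nonzero bounded $f$ has $\|f\|_{U^3} = 0$. The $K$-translates of $f$ have the same seminorm, so by (Z1) they are all orthogonal to $L^2(\rZ^2(G/\Lambda))$. The same is then true of the Fourier components of $f$ along $K$. Replacing $f$ by a nonzero component, we may assume that
\[
f(ux) = \xi(u) f(x) \qquad (u \in G_2, \ x \in G/\Lambda)
\]
for a character $\xi$ of $G_2$ that is trivial on $G_2 \cap \Lambda$.

For $g \in G$, the function $f_g(x) \coloneqq f(gx) \overline{f(x)}$ is $K$-invariant, so we regard it as a function on $Z'$. By \eqref{u2},
\[
q(g) \coloneqq \|f_g\|_{U^2}^4 = \sum_{\chi \in \widehat{Z'}} |\langle f_g, \chi \rangle|^4 .
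\]
The function $q$ is continuous, because $g \mapsto f_g$ is continuous in $L^2$. Also $q(1) \geq \|f\|_{L^2}^8 > 0$.

We claim that $q$ descends to $Z'$. For $u \in G_2$ we have $f_{ug} = \xi(u) f_g$. For $\lambda \in \Lambda$, the map $\chi_\lambda(w) \coloneqq \xi([\lambda,w])$ is a character of $G$ that is trivial on $G_2\Lambda$, and hence is a character of $Z'$. The identity $\lambda w \Lambda = [\lambda,w] w \Lambda$ gives $f_{\lambda g} = \chi_\lambda(g) \, \chi_\lambda f_g$. Multiplying $f_g$ by a unimodular constant or by a character does not change $q(g)$, and the claim follows.

The image of $\phi(\gamma)$ equidistributes in the ergodic rotational system $Z'$. Hence
\[
\|f\|_{U^3}^8 = \Avg_\gamma q(\phi(\gamma)) = \int_{Z'} q > 0,
\]
which is a contradiction.
\end{proof}

\subsection{From Conze--Lesigne functions to translational systems}

In the next two statements, $Z$ is an ergodic rotational system. Let $C_N \subset S^1$ be the group of $N^{\mathrm{th}}$ roots of unity.

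\begin{lemma}[Torsion]\label{torsion}
If a $C_N$-valued cocycle $\rho$ obeys the Conze--Lesigne equation in $S^1$, then it also does so in $C_N$.
\end{lemma}

\begin{proof}
For each $s \in Z$, pick any solution $F_s \in M(Z,S^1)$ of \eqref{cl}. Raising \eqref{cl} to the power $N$ shows that $F_s^N$ is an eigenfunction of $Z$, hence a constant multiple of some $\chi_s \in \hat Z$.

Suppose that $\chi_s = \chi_t$. Then $F \coloneqq V_{-t}(F_s/F_t)$ solves \eqref{cl} with $s-t$ in place of $s$, and $F^N$ is constant. After multiplying $F$ by a scalar we have $F^N = 1$, and then the constants $c(\gamma)$ lie in $C_N$ as well. Thus $s-t \in S_{C_N}(\rho)$.

As $\hat Z$ is countable, $Z$ is covered by countably many cosets of $S_{C_N}(\rho)$. So this subgroup is not null, and Lemma \ref{zero-one} finishes the proof.
\end{proof}

\begin{proposition}[Identifying the homogeneous space]\label{construct}
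Let $K$ be a compact abelian Lie group, and let $\rho$ be a $K$-valued cocycle that obeys the Conze--Lesigne equation in $K$. Then $Z \rtimes_\rho K$ is isomorphic to a good system $G/\Lambda$, with $G = G(\rho)$ and $G_2 = K$.
\end{proposition}

\begin{proof}
\emph{Step 1: the group.} By hypothesis, the projection $G \to Z$ is onto. Let $H$ be its kernel, viewed as a subgroup of the abelian group $M(Z,K)$.

Since $K$ is central, for each $\gamma$ the map $g \mapsto [g,\phi(\gamma)]$ is a homomorphism from $G$ to the abelian group $K$. Hence any $h \in [G,G]$ commutes with $\phi(\Gamma)$. Such an $h$ also lies in $H$, so $\partial_{\alpha_\gamma} h = 1$ for all $\gamma$, and $h$ is constant by ergodicity. Thus $[G,G] \subset K$.

By \eqref{cl} with $s=0$, each coordinate of any $h \in H$ is an eigenfunction of $Z$, and so is a constant multiple of a character. We always represent $h$ by this continuous function, which takes values in $K$ everywhere. A nonconstant $h$ has a coordinate of mean zero, so its $L^2$ distance from $1$ is at least $\sqrt2$. Therefore the compact group $K$ is open in $H$. It follows that $H$ is locally compact, and that $h(z)$ is jointly continuous in $(h,z) \in H \times Z$. By (P2), $G/H$ is isomorphic to $Z$, and so $G$ is locally compact by (P3).

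\emph{Step 2: the lattice.} For $z \in Z$, put
\[
\Lambda_z \coloneqq \{ h \in H : h(z) = 1 \}.
\]
This is an abelian group, with $\Lambda_z \cap K$ trivial and $H = K\Lambda_z$. It is discrete because $K$ is open in $H$. The projection $G \to Z$ is open and $Z$ is compact, so some compact set $D \subset G$ projects onto $Z$. Then $G = DK\Lambda_z$, so $\Lambda_z$ is a lattice. Thus $G/\Lambda_z$, with the action given by $\phi$, is a good system for every $z$.

\emph{Step 3: the isomorphism.} By (P2), the projection $G \to Z$ has a Borel section $s \mapsto (s,\sigma_s)$. We may choose representatives so that $\sigma_s(z)$ is jointly Borel in $(s,z)$. To see this, approximate $s \mapsto \sigma_s$ to within $2^{-n}$ in $L^2$ by countably valued Borel maps, and take the pointwise limit where it exists and $1$ elsewhere.

Each $g \in G$ is uniquely of the form $(s,\sigma_s h)$ with $h \in H$. Put $s_g \coloneqq s$ and $F_g(z) \coloneqq \sigma_s(z) h(z)$. Then $g = (s_g,F_g)$, the function $F_g(z)$ is jointly Borel in $(g,z)$, and
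\begin{equation}\label{exact}
F_{gh}(z) = F_g(z) h(z) \quad \text{for \emph{all} } g \in G, \ h \in H, \ z \in Z.
\end{equation}
For $z \in Z$, define $\Psi_z \colon G \to Z \times K$ by
\[
\Psi_z(g) \coloneqq (z + s_g, F_g(z)).
\]
By \eqref{exact}, $\Psi_z$ is onto and its fibers are the cosets $g\Lambda_z$. So it induces a bijection $G/\Lambda_z \to Z \times K$. The inverse of this bijection is the Borel map $(z+s,k) \mapsto (s, \sigma_s k/\sigma_s(z)) \Lambda_z$, so by (P1) it is a Borel isomorphism. The image of the invariant probability measure on $G/\Lambda_z$ is invariant under $K$ by \eqref{exact}, and its marginal on $Z$ is translation invariant. Hence it is Haar measure on $Z \times K$.

Finally, for each $g \in G$ and $\gamma \in \Gamma$, the group law \eqref{law} gives
\[
F_{\phi(\gamma) g}(z) = \rho_\gamma(z + s_g) F_g(z)
\]
for almost every $z$. By Fubini's theorem and the countability of $\Gamma$, there is one $z$ for which this holds for all $\gamma$ and Haar almost every $g$. For this $z$ we have $\Psi_z(\phi(\gamma) g) = T^\gamma \Psi_z(g)$ for almost every $g$. A Borel subset of $G/\Lambda_z$ is null whenever its preimage in $G$ is null. So $\Psi_z$ induces an isomorphism of $\Gamma$-systems, and we take $\Lambda \coloneqq \Lambda_z$.
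\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
We use the notation of Section \ref{cl-sec}. The image of $B$ in $\cR/\cM$ generates a finitely generated abelian group. Write this group as a direct product of cyclic groups with generators $a_1\cM, \dots, a_r\cM$. The $a_i$ are Conze--Lesigne functions, and together with $Z$ they generate the same factor as $B$ does.

If $a_i\cM$ has infinite order, put $K_i \coloneqq S^1$. If it has finite order $N$, put $K_i \coloneqq C_N$. In the latter case $a_i^N \in \cM$ has an $N^{\mathrm{th}}$ root in $\cM$, and after dividing $a_i$ by this root we may assume that $a_i$ takes values in $K_i$. Set
\[
K \coloneqq K_1 \times \dots \times K_r, \qquad \kappa \coloneqq (a_1,\dots,a_r), \qquad \rho \coloneqq (\rho^{a_1}, \dots, \rho^{a_r}).
\]
For every $\chi \in \hat Z$ and every nontrivial $\xi \in \hat K$, the function $(\chi \circ \pi)(\xi \circ \kappa)$ lies in $\cR \setminus \cM$, and so has mean zero by Lemma \ref{countable}. Hence $(\pi,\kappa)$ pushes $\mu$ forward to Haar measure on $Z \times K$. Since $\kappa \circ T^\gamma = (\rho_\gamma \circ \pi)\kappa$, the factor in question is isomorphic to $Z \rtimes_\rho K$.

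Each $\rho^{a_i}$ obeys the Conze--Lesigne equation in $K_i$, by Lemma \ref{torsion} when $K_i$ is finite. So $\rho$ obeys it in $K$, and Proposition \ref{construct} applies.
\end{proof}

\subsection{Passing to the inverse limit}

It remains to show that a Conze--Lesigne system $\rX$ is an inverse limit of good systems. This gives the implication from (i) to (ii), together with the last assertion of Theorem \ref{main}.

For a separable factor $\rY$ of $\rX$ and a finite set $B$ of Conze--Lesigne functions on $\rY$, let $\rY_B$ be the factor generated by $B$ and the Kronecker factor of $\rY$. By Theorem \ref{finite}, each $\rY_B$ is isomorphic to a good system.

\emph{These factors generate $\rX$.} Fix $\rY$, and let $\rY_\infty$ be the factor generated by all the $\rY_B$. If $f \in L^\infty(\rY)$, then $f - \E(f|\rY_\infty)$ is bounded and orthogonal to every Conze--Lesigne function on $\rY$. By Theorem \ref{inverse} its $U^3$ seminorm is zero. As $\rX$ is a Conze--Lesigne system, the function vanishes. Thus $\rY_\infty = \rY$. Since $\Gamma$ is countable, every element of the probability algebra of $\rX$ lies in some separable factor, and the claim follows.

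\emph{These factors form a directed family.} Let $\rY \subset \rY'$ be separable factors, with Kronecker maps $\pi$ and $\pi'$ to $Z$ and $Z'$. Every eigenfunction of $\rY$ is an eigenfunction of $\rY'$. By Pontryagin duality, $\pi = \theta \circ \pi' + z_0$ for some $z_0 \in Z$ and some continuous surjective homomorphism $\theta \colon Z' \to Z$ that intertwines the two rotations. A solution of \eqref{cl} for $s = \theta(s')$ pulls back under $z' \mapsto \theta(z') + z_0$ to a solution for $s'$. Hence every Conze--Lesigne function on $\rY$ is also one on $\rY'$. Consequently $\rY_B$ and $\tilde\rY_{\tilde B}$ are both contained in $(\rY \vee \tilde\rY)_{B \cup \tilde B}$.

This completes the proof of Theorem \ref{main}. \qed

\begin{remark}
If $\rX$ is separable, the inverse limit can be taken along a sequence. Indeed, by Lemma \ref{countable} one can list representatives $b_1, b_2, \dots$ of the Conze--Lesigne functions modulo $\cM$, and use the factors $\rX_{\{b_1,\dots,b_n\}}$. The passage to a limit cannot be avoided, as an example of Rudolph shows; see \cite{rudolph} and \cite[\S 5]{jst}.
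\end{remark}

\begin{thebibliography}{99}

\bibitem{ackelsberg} E. Ackelsberg, \emph{Khintchine-type double recurrence in abelian groups}, arXiv:2307.04698.

\bibitem{abb} E. Ackelsberg, V. Bergelson, and A. Best, \emph{Multiple recurrence and large intersections for abelian group actions}, arXiv:2101.02811.

\bibitem{aj} E. Ackelsberg and A. Jamneshan, \emph{Equidistribution in 2-nilpotent Polish groups and triple restricted sumsets}, arXiv:2504.07865.

\bibitem{ajs} E. Ackelsberg, A. Jamneshan, and O. Shalom, \emph{Unique ergodicity of systems of finite order and the density finite sums theorem in arbitrary abelian groups}, arXiv:2611.09333.

\bibitem{bk} H. Becker and A. S. Kechris, \emph{The descriptive set theory of Polish group actions}, London Math. Soc. Lecture Note Ser. 232, Cambridge Univ. Press, 1996.

\bibitem{btz} V. Bergelson, T. Tao, and T. Ziegler, \emph{An inverse theorem for the uniformity seminorms associated with the action of $\mathbb{F}_p^\infty$}, Geom. Funct. Anal. \textbf{19} (2010), 1539--1596.

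\bibitem{cs} P. Candela and B. Szegedy, \emph{Nilspace factors for general uniformity seminorms, cubic exchangeability and limits}, Mem. Amer. Math. Soc. \textbf{287} (2023).

\bibitem{cl1} J.-P. Conze and E. Lesigne, \emph{Th\'eor\`emes ergodiques pour des mesures diagonales}, Bull. Soc. Math. France \textbf{112} (1984), 143--175.

\bibitem{cl2} J.-P. Conze and E. Lesigne, \emph{Sur un th\'eor\`eme ergodique pour des mesures diagonales}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{306} (1988), 491--493.

\bibitem{furstenberg} H. Furstenberg, \emph{Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions}, J. Analyse Math. \textbf{31} (1977), 204--256.

\bibitem{fw} H. Furstenberg and B. Weiss, \emph{A mean ergodic theorem for $\frac1N \sum_{n=1}^N f(T^n x) g(T^{n^2} x)$}, in: Convergence in ergodic theory and probability, de Gruyter, 1996, 193--227.

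\bibitem{glasner} E. Glasner, \emph{Ergodic theory via joinings}, Math. Surveys Monogr. 101, Amer. Math. Soc., 2003.

\bibitem{gl} Y. Gutman and Z. Lian, \emph{Strictly ergodic distal models and a new approach to the Host--Kra factors}, J. Funct. Anal. \textbf{284} (2023).

\bibitem{hr} E. Hewitt and K. A. Ross, \emph{Abstract harmonic analysis I}, 2nd ed., Springer, 1979.

\bibitem{hk} B. Host and B. Kra, \emph{Nonconventional ergodic averages and nilmanifolds}, Ann. of Math. (2) \textbf{161} (2005), 397--488.

\bibitem{hk-book} B. Host and B. Kra, \emph{Nilpotent structures in ergodic theory}, Math. Surveys Monogr. 236, Amer. Math. Soc., 2018.

\bibitem{jst} A. Jamneshan, O. Shalom, and T. Tao, \emph{The structure of arbitrary Conze--Lesigne systems}, Comm. Amer. Math. Soc. \textbf{4} (2024), 182--229; arXiv:2112.02056.

\bibitem{jt} A. Jamneshan and T. Tao, \emph{The inverse theorem for the $U^3$ Gowers uniformity norm on arbitrary finite abelian groups: Fourier-analytic and ergodic approaches}, Discrete Anal. (2023).

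\bibitem{kechris} A. S. Kechris, \emph{Classical descriptive set theory}, Grad. Texts in Math. 156, Springer, 1995.

\bibitem{mackey} G. W. Mackey, \emph{Point realizations of transformation groups}, Illinois J. Math. \textbf{6} (1962), 327--335.

\bibitem{rudolph} D. J. Rudolph, \emph{Eigenfunctions of $T \times S$ and the Conze--Lesigne algebra}, in: Ergodic theory and its connections with harmonic analysis, London Math. Soc. Lecture Note Ser. 205, Cambridge Univ. Press, 1995, 369--432.

\bibitem{shalom} O. Shalom, \emph{Multiple ergodic averages in abelian groups and Khintchine type recurrence}, arXiv:2102.07273.

\bibitem{szegedy} B. Szegedy, \emph{Higher order Fourier analysis as an algebraic theory I}, arXiv:0903.0897.

\bibitem{vj} P. Van Den Eeckhaut and A. Jamneshan, \emph{Local rigidity of self-joinings and factors of pro-nilsystems}, arXiv:2604.02089.

\bibitem{ziegler} T. Ziegler, \emph{Universal characteristic factors and Furstenberg averages}, J. Amer. Math. Soc. \textbf{20} (2007), 53--97.

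\end{thebibliography}

\end{document}
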